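# Intrinsic aggregation beyond the cut locus: global well-posedness and a spectral criterion for generic consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aggregation equation with geodesic-distance interactions has a force that is discontinuous at the cut locus, and its well-posedness theory has been confined to geodesically convex sets. We prove global existence, uniqueness and the mean-field limit for all bounded densities on every closed Riemannian manifold. We then classify the compact symmetric spaces on which every concave attractive potential leads generically to consensus. They are the simply connected ones whose irreducible factors satisfy $\lambda_1\le2\kappa$, where $\lambda_1$ is the first Laplace eigenvalue and $\kappa$ is the Einstein constant. Among compact simple Lie groups, these are exactly $SU(n)$, $Sp(n)$ and $G_2$. The proof also disproves a conjecture of Kajigaya on discrete harmonic maps.

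## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $k$, with distance $d$. For $K(x,y)=g(d(x,y)^2)$, consider

$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad v_t(x)=-\nabla K*\rho_t(x)=\int 2g'(d(x,y)^2)\log_xy\,d\rho_t(y).\tag{1}$$

### Previous results

Fetecau, Park and Patacchini [1] proved well-posedness, the mean-field limit and consensus (convergence to a point mass) for data in an open hemisphere. Fetecau and Patacchini [2] and Fetecau and Park [3] treated general manifolds. On a closed manifold their results require the support to lie in a ball of radius less than $\min\{\operatorname{inj}(M)/2,\ \pi/(2\sqrt{\bar\kappa})\}$, where $\bar\kappa\ge0$ bounds the curvature from above. Sánchez García [4] obtained short-time existence on compact manifolds by minimizing movements. To my knowledge, no general uniqueness, mean-field or consensus theorem for (1) allows a discontinuous force across the cut locus.

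For finitely many agents, Tron, Afsari and Vidal [5] proved local convergence of the intrinsic consensus algorithm. Markdahl [6] showed that a closed curve of locally minimal length obstructs almost global convergence. For smooth extrinsic couplings on spheres, almost global consensus is known [7, 8].

Kajigaya [9] proved that there is no nonconstant stable harmonic map from a finite weighted graph into a simply connected irreducible compact symmetric space that has $\lambda_1<2\kappa$, is Hermitian, or is $G_2$. He conjectured the same for every simply connected compact symmetric space.

### Solutions

Throughout we assume:

**(H)** $g\in C^{1,1}$, and $g'(s)\ge0$ for $s\ge r_0^2$, for some $r_0<\operatorname{inj}(M)$.

This covers all attractive potentials of [1] and also allows short-range repulsion.

Embed $M$ isometrically in $\mathbb R^n$. Let $\mathrm{Cut}\subset M\times M$ be the closed set of pairs of mutual cut points, and put

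$$\operatorname{Log}(x,y)=\{u\in T_xM:\exp_xu=y,\ |u|=d(x,y)\},\qquad H(x,y,e)=\max_{u\in\operatorname{Log}(x,y)}2g'(d(x,y)^2)\,u\cdot e .$$

The function $H$ is upper semicontinuous. For a probability measure $\mu\in\mathcal P(M)$ define

$$V[\mu](x)=\Big\{v\in\mathbb R^n:\ v\cdot e\le\int H(x,y,e)\,d\mu(y)\ \text{ for all }e\in\mathbb R^n\Big\}.$$

If $\mu$ does not charge the cut locus of $x$, this set is the single vector in (1). Otherwise it allows any mixture of minimizing geodesics.

A *solution* is a weakly continuous curve $(\mu_t)_{t\geq0}$ that solves the continuity equation with a Borel field satisfying $v_t(x)\in V[\mu_t](x)$ for $\mu_t\,dt$-almost every $(x,t)$.

Given symmetric weights $w_{ij}\ge0$, the particle system is

$$\dot x_i\in\sum_{j\ne i}w_{ij}V[\delta_{x_j}](x_i),\qquad i=1,\dots,N.\tag{2}$$

It has global solutions by Filippov's theorem. In the *all-to-all* case $w_{ij}=1/N$, its empirical measures are solutions of (1).

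### Results

**Theorem 1.** *Let $M$ be any closed manifold and assume (H). There is a constant $C=C(M,g)$ such that the following hold.*

1. *Every $\mu_0\in\mathcal P(M)$ has a global solution.*
2. *If $\rho_0$ is a bounded probability density, its solution is unique among all measure solutions, and $\|\rho_t\|_\infty\le e^{Ct}\|\rho_0\|_\infty$. The velocity is Lipschitz in $x$, and $\rho_t$ is the push-forward of $\rho_0$ by its flow.*
3. *For this $\rho$ and every solution $\mu$,*
$$W_1(\mu_t,\rho_t)\le C\exp\big(C\|\rho_0\|_\infty e^{Ct}\big)\,W_1(\mu_0,\rho_0).$$

Part 3 gives the mean-field limit with no loss in the initial rate, however the particles choose their geodesics. Uniqueness cannot hold for all measures. On the sphere with $K=d^2$, two antipodal atoms may stay at rest or approach each other along any meridian.

Call $g$ *admissible* if it is real-analytic on $[0,\operatorname{diam}(M)^2]$ and satisfies $g'>0$ and $g''\le0$ there. The basic example is $g(s)=s/2$.

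**Theorem 2.** *For a compact connected symmetric space $M$, the following are equivalent.*

**(a)** *$M$ is simply connected, and each irreducible factor satisfies $\lambda_1\le2\kappa$. Here $\lambda_1$ is the first positive eigenvalue of $-\Delta$ on the factor, and $\mathrm{Ric}=\kappa\langle\cdot,\cdot\rangle$.*

**(b)** *For every admissible $g$ there is a set $\mathcal U\subset\mathcal P(M)$, open and dense for $W_1$, such that the solution from every bounded density in $\mathcal U$ converges exponentially in $W_2$ to a point mass.*

**(c)** *For every admissible $g$ and every $N$, the all-to-all system (2) converges to a configuration $(p,\dots,p)$ from almost every initial configuration.*

**(d)** *For $g(s)=s/2$ and every connected weighted graph, system (2) converges to a configuration $(p,\dots,p)$ from almost every initial configuration.*

**Examples.** Condition (a) holds on $S^k$ for $k\ge2$, since $\lambda_1=k$ and $\kappa=k-1$. Thus consensus is generic on the whole sphere.

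For a simply connected compact simple group, $\lambda_1/2\kappa$ is twice the least positive Casimir eigenvalue in the Killing normalization. The standard values are:

| $SU(n)$ | $Sp(n)$ | $G_2$ | $\mathrm{Spin}(7)$ | $\mathrm{Spin}(n),\ n\ge8$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $\frac{n^2-1}{n^2}$ | $\frac{2n+1}{2n+2}$ | $1$ | $\frac{21}{20}$ | $\frac{n-1}{n-2}$ | $\frac43$ | $\frac{13}9$ | $\frac{19}{12}$ | $2$ |

So a compact connected Lie group with a bi-invariant metric satisfies (a)–(d) exactly when it is a product of groups $SU(n)$, $Sp(n)$ and $G_2$.

**Two further consequences.** Proposition 11 gives nonconstant stable discrete harmonic maps whenever $\lambda_1>2\kappa$, so Kajigaya's conjecture on harmonic maps is false. Section 4.3 proves the conclusion of (b) for the mean-field attention equation on $S^k$, $k\geq2$, at every inverse temperature $\beta>0$. For densities not confined to a cap, Chen, Lin, Polyanskiy and Rigollet [10] proved clustering when $\beta$ is small in terms of the initial density.

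**Scope.** Genericity in (b) refers to the $W_1$ topology; we do not prove density in the $L^1$ norm. Some data must be excluded, since the uniform density is stationary. When $M$ is simply connected and (a) fails, the potential we construct to violate (b) and (c) is a concave polynomial in $d^2$, which need not be linear.

Below, $f=d^2/2$, and $c,C$ are positive constants that may change from line to line.

## 2. The logarithm is Lipschitz on average

For $u\in\operatorname{Log}(x,y)$, let $\bar u\in\operatorname{Log}(y,x)$ be the initial velocity of the reversed geodesic. We use two facts.

**Semiconcavity.** For all $x_1,y_1\in M$,

$$f(x_1,y_1)\le f(x,y)-u\cdot(x_1-x)-\bar u\cdot(y_1-y)+C\big(|x_1-x|^2+|y_1-y|^2\big).\tag{3}$$

Indeed, let $m=\exp_x(u/2)$. Then $f(x_1,y_1)\le2f(x_1,m)+2f(m,y_1)$, with equality at $(x,y)$. The pairs $(x,m)$ and $(m,y)$ range over a compact set disjoint from $\mathrm{Cut}$, so Taylor's formula gives (3).

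By (H), $K$ satisfies a similar upper bound: use (3) where $d\ge r_0$, and smoothness of $f$ where $d\le r_0$. Hence

$$\Delta_xK(\cdot,y)\le C\quad\text{in distributions, uniformly in }y.\tag{4}$$

**Reversal.** The map $(y,\bar u)\mapsto(x,u)$ is the restriction of a smooth involution of $TM$ to a compact set. So there is $L$ such that, for $u\in\operatorname{Log}(x,y)$ and $u'\in\operatorname{Log}(x',y')$,

$$|u-u'|\le L\big(|\bar u-\bar u'|+|y-y'|\big).\tag{5}$$

Define

$$\omega_r(x,y)=\sup\big\{|u-u'|+|\bar u-\bar u'|:\ u\in\operatorname{Log}(x,y),\ u'\in\operatorname{Log}(x',y'),\ |x-x'|\le r,\ |y-y'|\le r\big\}.$$

This function is upper semicontinuous, symmetric in $(x,y)$, and nondecreasing in $r$. The next estimate uses no structure theory of the cut locus.

**Lemma 3.** *For all $x\in M$ and $r>0$, we have $\int_M\omega_r(x,y)\,dy\le Cr$.*

*Proof.* Take $u,u'$ as in the definition and put $\delta=|\bar u-\bar u'|$. Let $A=2(L+2)$. For $h\in T_yM$ with $|h|\le Ar$, set

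$$T(h)=f(x,\exp_yh)-f(x,y)+\bar u\cdot h .$$

Since $\exp_yh-y=h+O(|h|^2)$, inequality (3) gives $T(h)\le Cr^2$.

For a second bound, use (3) based at $(x',y')$ to estimate $f(x,\exp_yh)$. Then use (3) based at $(x,y)$ to estimate $f(x',y')$. Adding the two inequalities and using (5),

$$\begin{aligned}T(h)&\le(u'-u)\cdot(x'-x)+(\bar u'-\bar u)\cdot(y'-y)-(\bar u'-\bar u)\cdot h+Cr^2\\&\le(L+1)r\delta-(\bar u'-\bar u)\cdot h+Cr^2.\end{aligned}$$

The projection of $\bar u'-\bar u$ to $T_yM$ has length at least $\delta-Cr$. Let $e$ be its direction, chosen arbitrarily if it vanishes. When $h\cdot e\ge Ar/2$, we get $T(h)\le-r\delta+Cr^2$. Such $h$ fill a fixed fraction of the ball $|h|\le Ar$.

Let $\bar f(x,y)$ be the average of $f(x,\exp_yh)$ over that ball. Averaging the two bounds gives $\bar f-f\le-cr\delta+Cr^2$. With (5), this yields

$$\omega_r(x,y)\le Cr+\frac Cr\big(f(x,y)-\bar f(x,y)\big).$$

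The geodesic flow preserves Liouville measure, so $\int\bar f(x,y)\,dy=\int f(x,y)\,dy$. Integrating in $y$ proves the lemma. ∎

## 3. Proof of Theorem 1

The next proposition uses a weak–strong coupling, as Hauray [11] did for the one-dimensional Vlasov–Poisson equation.

**Proposition 4.** *Let $\rho$ be a solution on $[0,T]$. Suppose that, for some bounded function $\Lambda$,*

$$\int\omega_r(x,y)\,d\rho_t(y)\le\Lambda(t)\,r\qquad\text{for all }r>0,\ x\in\operatorname{supp}\rho_t.$$

*Then every solution $\mu$ satisfies $W_1(\mu_t,\rho_t)\le C\exp\big(C\int_0^t(1+\Lambda)\big)W_1(\mu_0,\rho_0)$.*

*Proof.* By the superposition principle [12, Theorem 8.2.1], a solution of the continuity equation with bounded velocity is the family of time marginals of a random integral curve. Take such curves $X$ for $\rho$ and $Y$ for $\mu$, with $(X_0,Y_0)$ optimally coupled. Let $(\tilde X,\tilde Y)$ be an independent copy. Write $\delta=|X_t-Y_t|$ and $\tilde\delta=|\tilde X_t-\tilde Y_t|$.

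For almost every $t$, almost surely, every unit vector $e$ satisfies

$$\begin{aligned}(\dot Y-\dot X)\cdot e&\le\tilde{\mathbb E}\big[H(Y,\tilde Y,e)+H(X,\tilde X,-e)\big]\\&\le C\,\tilde{\mathbb E}\big[\omega_\delta(X,\tilde X)+\omega_{\tilde\delta}(X,\tilde X)+\delta+\tilde\delta\big].\end{aligned}$$

Here we used that $g'(d^2)$ is Lipschitz and that $\omega_{\max(\delta,\tilde\delta)}\le\omega_\delta+\omega_{\tilde\delta}$.

The hypothesis extends to $r=0$ by monotonicity. Conditioning on $(X,Y)$ gives $\mathbb E\,\omega_\delta(X,\tilde X)\le\Lambda\,\mathbb E\delta$. By symmetry the same bound holds for $\omega_{\tilde\delta}$. Thus $\frac d{dt}\mathbb E\delta\le C(1+\Lambda)\mathbb E\delta$. Gronwall's lemma concludes, since the Euclidean and Riemannian distances on $M$ are equivalent. ∎

**Bounded data.** Let $K_j=e^{\Delta_x/j}K$ be the heat regularization of $K$ in $x$. Then $|\nabla_xK_j|\le C$ and $\nabla_xK_j\to\nabla_xK$ in $L^2(M\times M)$. By (4), $\Delta_xK_j\le C$.

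The force $\nabla_xK_j$ is Lipschitz, so the regularized equation has a global solution $\rho^j$ by the usual fixed-point argument. Liouville's formula gives $\|\rho^j_t\|_\infty\le e^{Ct}\|\rho_0\|_\infty$.

The curves $\rho^j$ are uniformly Lipschitz in $W_1$, so a subsequence converges locally uniformly to a curve $\rho$. For each $t$, $\rho^j_t\otimes\rho^j_t\to\rho_t\otimes\rho_t$ weak-star in $L^\infty$. We can therefore pass to the limit in the equation, and $\rho$ is a solution with the same $L^\infty$ bound.

By Lemma 3, $v_t$ is Lipschitz with constant $C\|\rho_t\|_\infty$, so $\rho$ is transported by its flow. Also by Lemma 3, Proposition 4 applies with $\Lambda(t)=Ce^{Ct}\|\rho_0\|_\infty$. This proves parts 2 and 3.

**Measure data.** Approximate $\mu_0$ by bounded densities, with solutions $(\rho^j,v^j)$. Along a subsequence, $\rho^j\to\mu$ locally uniformly in $W_1$, and $v^j\rho^j\,dt\rightharpoonup v\mu\,dt$ for a bounded field $v$. The continuity equation passes to the limit.

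For continuous compactly supported $\chi(t,x)\ge0$ and $e\in\mathbb R^n$, upper semicontinuity of $H$ gives

$$\iint\chi\,v\cdot e\,d\mu_t\,dt\le\iiint\chi(t,x)H(x,y,e)\,d\mu_t(y)\,d\mu_t(x)\,dt .$$

Using a countable dense set of vectors $e$, we get $v_t(x)\in V[\mu_t](x)$ almost everywhere. This proves part 1. ∎

## 4. Condition (a) implies consensus

Let $M$ be a simply connected compact symmetric space. For $u\in\operatorname{Log}(x,y)$, let $\theta_1^2,\dots,\theta_k^2$ be the eigenvalues of $R(\cdot,u)u$, with $\theta_j\in[0,\pi]$. We use two classical facts.

* The tangent cut locus equals the first conjugate locus [13]. Hence $(x,y)\in\mathrm{Cut}$ exactly when $\max_j\theta_j=\pi$.
* The first conjugate locus is covered by finitely many smooth images of compact pieces of manifolds of dimension at most $k-2$ [14, Chapter VII, §3]. By homogeneity, the $\varepsilon$-neighbourhood of $\mathrm{Cut}$ therefore has volume $O(\varepsilon^2)$.

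Off $\mathrm{Cut}$, solve the Jacobi equation in a parallel orthonormal eigenframe. The Hessian of $f$ on $M\times M$, as a quadratic form in $(\xi,\zeta)\in T_xM\times T_yM$, is then

$$\operatorname{Hess}f[\xi,\zeta]=\sum_j\Big(\frac{\theta_j}{\sin\theta_j}(\xi_j-\zeta_j)^2-\theta_j\tan\frac{\theta_j}2\,(\xi_j^2+\zeta_j^2)\Big).\tag{6}$$

In particular, off $\mathrm{Cut}$,

$$q(x,y):=\Delta_xK(x,y)=2g'(d^2)\sum_j\theta_j\cot\theta_j+4d^2g''(d^2).$$

For admissible $g$, the function $q$ is bounded above and tends to $-\infty$ at $\mathrm{Cut}$.

### 4.1 Particles

The next lemma is the averaging argument of Howard–Wei and Ohnita [15], applied to graphs by Kajigaya [9]. We include a proof that covers the equality case $\lambda_1=2\kappa$.

**Lemma 5.** *Assume (a). There are finitely many smooth vector fields $Z_a$ such that, for every admissible $g$ and all $(x,y)\notin\mathrm{Cut}$ with $x\ne y$,*

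$$\sum_a\operatorname{Hess}K[Z_a(x),Z_a(y)]<0.$$

*Proof.* On an irreducible factor, take an orthonormal basis $\phi_a$ of the first eigenspace. The isotropy representation is irreducible, so after a common rescaling $\Phi=(\phi_a)$ is an isometric immersion. It has constant norm, and $\Delta\Phi=-\lambda_1\Phi$.

Put $Z_a=\nabla\phi_a$. Then $\sum_aZ_a\otimes Z_a=I$, and the Gauss equation gives $\sum_a|\nabla_XZ_a|^2=(\lambda_1-\kappa)|X|^2$. For the index form $I_\gamma$ of a geodesic $\gamma:[0,1]\to M$ in this factor, we get

$$\sum_aI_\gamma(Z_a,Z_a)=(\lambda_1-2\kappa)|\dot\gamma|^2\le0.$$

Now collect these fields from all factors, and let $\gamma$ be the minimizing geodesic from $x$ to $y$. By the index lemma, $\operatorname{Hess}f[Z_a(x),Z_a(y)]\le I_\gamma(Z_a,Z_a)$, with equality only if $Z_a$ is a Jacobi field along $\gamma$.

In that case $(\phi_a\circ\gamma)'=\langle Z_a,\dot\gamma\rangle$ is affine. The function $\phi_a\circ\gamma$ is analytic and bounded on $\mathbb R$, so it must be constant. This cannot hold for all $a$, because $\Phi$ is an immersion. Hence the sum is strictly negative for $f$.

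Finally, $\operatorname{Hess}K\le2g'\operatorname{Hess}f$ because $g''\le0$, and $g'>0$. ∎

**Proposition 6.** *Assume (a). Let $g$ be admissible, and let the graph $\{ij:w_{ij}>0\}$ be connected. For almost every initial configuration, no pair joined by an edge ever meets $\mathrm{Cut}$, the solution of (2) is unique, and it converges to consensus.*

*Proof.* Let $\Omega\subset M^N$ be the open set where no pair joined by an edge lies in $\mathrm{Cut}$. In $\Omega$, system (2) is the smooth gradient flow of $F=\sum_{i<j}w_{ij}K(x_i,x_j)$. Its speed is bounded and its divergence is at least $-C$.

*Step 1: almost every orbit stays in $\Omega$.* Suppose an orbit leaves $\Omega$ before time $T$. Then it is within $C\varepsilon$ of $\Omega^c$ at some earlier time in $\varepsilon\mathbb Z_{\geq0}$. By Liouville's formula, the corresponding initial points have volume at most $(1+T/\varepsilon)e^{CT}O(\varepsilon^2)$. Let $\varepsilon\to0$.

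*Step 2: every orbit that stays in $\Omega$ converges.* Introduce a variable $m_{ij}\in M$ for each edge, and set

$$\hat F(x,m)=\sum_{i<j}w_{ij}\,g\big(2d(x_i,m_{ij})^2+2d(m_{ij},x_j)^2\big).$$

Consider the compact set where each $m_{ij}$ is the midpoint of a minimizing geodesic from $x_i$ to $x_j$. Near this set $\hat F$ is analytic. At its points with $x\in\Omega$, we have $\hat F=F$ and $\nabla\hat F=(\nabla F,0)$.

Let $F_\infty$ be the limit of $F$ along the orbit. Łojasiewicz's inequality for $\hat F$, together with compactness, gives $(F-F_\infty)^\alpha\le C|\nabla F|$ at large times, for some $\alpha\in(0,1)$. Differentiating $(F-F_\infty)^{1-\alpha}$ in time shows that the orbit has finite length.

*Step 3: the limit is almost always a consensus.* Let $x^*$ be a limit that is not a consensus. We claim that $x^*$ has a neighbourhood $U$ such that only a null set of points have their whole forward orbit in $U\cap\Omega$.

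If $x^*\notin\Omega$, choose $U$ so that the divergence $-\sum_{i\neq j}w_{ij}q(x_i,x_j)$ is at least $1$ on $U\cap\Omega$. The time-$t$ flow multiplies the volume of the set in question by at least $e^t$. Since $M^N$ has finite volume, the set is null.

If $x^*\in\Omega$, then $x^*$ is a critical point. Some edge has distinct endpoints, so by Lemma 5 the Hessian of $F$ has a negative eigenvalue. By the centre-stable manifold theorem, all orbits that remain near $x^*$ lie in a submanifold of positive codimension.

Countably many of these neighbourhoods cover all such limits. Preimages of null sets under the integer-time flow maps in $\Omega$ are null, and the proposition follows. ∎

Thus (a) implies (c) and (d).

### 4.2 Densities of small energy

Put $E(\mu)=\frac12\iint(K-g(0))\,d\mu\,d\mu$. The next result places no restriction on the support. Its proof combines decay of stray mass with a dissipation inequality, as is done for smooth kernels on spheres in [10].

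**Proposition 7.** *Let $g\in C^2$ satisfy $g'(d^2)>0$ off $\mathrm{Cut}$, and suppose $q\le-c<0$ near $\mathrm{Cut}$. There is $\varepsilon_0>0$ such that the solution from every bounded density with $E(\rho_0)<\varepsilon_0$ converges exponentially in $W_2$ to a point mass.*

*Proof.* Let $D_t=\iint d^2\,d\rho_t\,d\rho_t$, which is comparable to $E(\rho_t)$. Since $\mathrm{Cut}$ is null for $\rho_t\otimes\rho_t$, differentiation along the flow gives

$$\frac d{dt}E(\rho_t)=-\|v_t\|^2_{L^2(\rho_t)}.\tag{7}$$

Hence $D_t\le C\varepsilon_0$ for all $t$.

Let $p_t$ be the point of $M$ nearest to $\int x\,d\rho_t\in\mathbb R^n$. For small $\varepsilon_0$ it is well defined, and

$$\int d(x,p_t)^2\,d\rho_t\le CD_t,\qquad|\dot p_t|\le C\int|v_t|\,d\rho_t\le C\sqrt{D_t}.\tag{8}$$

*Step 1: the stray mass decays.* Define

$$\ell(p,x)=\sum_j\log\frac{\theta_j}{\sin\theta_j}.$$

This is a continuous symmetric function $M\times M\to[0,\infty]$. It is infinite exactly on $\mathrm{Cut}$. Elsewhere it is smooth, being minus the logarithm of the Jacobian of $\exp_p$. Since $\mathrm{Ric}>0$, it vanishes only on the diagonal. Its derivative in $x$ in the direction $\log_xp$ is $-\sum_j(1-\theta_j\cot\theta_j)$, which is negative for $x\ne p$.

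Choose $a>0$ so that $\{x:\ell(p,x)\le a\}$ lies in a small strongly convex ball on which $\operatorname{Hess}f(\cdot,p)\ge\frac12$. Choose $b>a+1$ so that $q\le-c$ wherever $b-1\le\ell<\infty$.

By (4), the singular part of the measure $\Delta_xK(\cdot,y)$ is nonpositive. Therefore $\operatorname{div}v_t(x)\ge-\int q(x,y)\,d\rho_t(y)$ almost everywhere. If $\ell(p_t,x)\ge b$, then $\ell(y,x)\ge b-1$ for all $y$ in a ball of fixed radius about $p_t$. For small $\varepsilon_0$, that ball carries nearly all the mass, by (8). As $q$ is bounded above, we obtain

$$\operatorname{div}v_t\ge c\quad\text{almost everywhere on }\{\ell(p_t,\cdot)\ge b\}.\tag{9}$$

As $\varepsilon_0\to0$, both $\dot p_t$ and $v_t(x)-2g'(d(x,p_t)^2)\log_xp_t$ tend to zero, uniformly for $(p_t,x)$ in the compact shell $\{a\le\ell\le b\}$. So, for small $\varepsilon_0$, every characteristic $X_t$ satisfies $\frac d{dt}\ell(p_t,X_t)\le-c$ while in this shell.

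Consequently, if $\ell(p_t,X_t)>a$, then $\ell(p_s,X_s)\ge b$ for all $s\le t-(b-a)/c$. Liouville's formula, with (9) and $\operatorname{div}v\geq -C$, gives $\rho_t\le C\|\rho_0\|_\infty e^{-ct}$ on $\{\ell(p_t,\cdot)>a\}$. Thus

$$m(t):=\rho_t\{\ell(p_t,\cdot)>a\}\le C\|\rho_0\|_\infty e^{-ct}.$$

*Step 2: dissipation.* Let $x,y\in\{\ell(p,\cdot)\le a\}$. Integrating $\operatorname{Hess}f(\cdot,p)$ along the geodesic from $x$ to $y$ gives

$$\log_xy\cdot\log_xp+\log_yx\cdot\log_yp\ge\tfrac12d(x,y)^2 .$$

Symmetrizing the double integral, we obtain

$$\int v_t\cdot\log_xp_t\,d\rho_t\ge cD_t-Cm(t).$$

By (8), the left side is at most $C\sqrt{D_t}\,\|v_t\|_{L^2(\rho_t)}$. Young's inequality gives $\|v_t\|^2_{L^2(\rho_t)}\ge cD_t-Cm(t)$.

With (7), this yields $\dot E\le-cE+Cm(t)$, so $D_t$ decays exponentially. By (8), $p_t$ converges exponentially to some $p$, and $W_2(\rho_t,\delta_p)$ decays exponentially. ∎

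### 4.3 Proof that (a) implies (b)

Take an all-to-all particle solution as in Proposition 6, with empirical measure $\mu^N_t$. Choose $T$ with $E(\mu^N_T)<\varepsilon_0$.

On $[0,T]$ all pairs of particles stay a positive distance from $\mathrm{Cut}$. So $\omega_r\le\Lambda r$ on these pairs for some $\Lambda$, and Proposition 4 applies with $\mu^N$ as the reference solution. Hence $\mu^N_0$ has a $W_1$-neighbourhood from which every solution has $E<\varepsilon_0$ at time $T$.

Let $\mathcal U$ be the union of these open neighbourhoods. It is dense, because almost every configuration is allowed for every $N$. If $\rho_0\in\mathcal U$ is bounded, so is $\rho_T$, and Proposition 7 applies from time $T$. ∎

**The attention kernel.** On $S^k$ with $k\ge2$, the kernel $K=-\beta^{-1}e^{\beta x\cdot y}$ has $q=-ke^{-\beta}$ at antipodal pairs, so Proposition 7 applies. Almost every all-to-all particle configuration reaches consensus, for every $\beta>0$ and every $N$ [8]. The kernel is smooth, so solutions depend continuously on their data in $W_1$. The argument above therefore gives the conclusion of (b) for every $\beta>0$.

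## 5. Consensus fails without (a)

In Sections 5.1–5.3, $M$ is simply connected and irreducible with $\lambda_1>2\kappa$. The identity map of $M$ is then a stable harmonic map. We construct a finite configuration that inherits this stability. To make it exactly critical, we obtain it by minimizing an auxiliary repulsive energy.

### 5.1 A positive definite radial kernel

**Lemma 8.** *There are $R>1$ and a convex nonincreasing $\psi\in C^2[0,\infty)$, with $\psi'<0$ on $[0,1]$ and $\psi=0$ on $[R^2,\infty)$, having the following property. For all small $r$, normalized volume is the unique minimizer on $\mathcal P(M)$ of $\iint\Psi_r\,d\nu\,d\nu$, where $\Psi_r=\psi(d^2/r^2)$.*

*Proof.* Let $s=k+2$, and let $G_t$ be the heat kernel of $\mathbb R^k$. The Bessel kernel

$$G(z)=\frac1{(s-1)!}\int_0^\infty t^{s-1}e^{-t}G_t(z)\,dt$$

satisfies $(1-\Delta)^sG=\delta_0$. As a function of $|z|^2$ it is $C^2$, positive and convex, with negative derivative.

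Take a smooth convex nonincreasing $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Set $\psi(|z|^2)=\chi(|z|^2/R^2)G(z)$. For large $R$, this function has the stated shape.

Use coordinates $y=\exp_x(rz)$, with $rR\le\operatorname{inj}(M)/2$. As operators in $z$,

$$(1-r^2\Delta_y)^s\circ\chi(|z|^2/R^2)-(1-\Delta_z)^s=\sum_{|\alpha|\le2s}a_\alpha(z)\,\partial^\alpha .$$

The coefficients are uniformly bounded in $C^1$, and they tend to zero pointwise as $R\to\infty$. Those of order $2s$ vanish at $z=0$, so they are $O(|z|)$.

We have $\big\||z|^j\partial^\alpha G_t\big\|_{L^1}=Ct^{(j-|\alpha|)/2}$. Take $j=1$ when $|\alpha|=2s$, and $j=0$ otherwise. These bounds are integrable against $t^{s-1}e^{-t}dt$. So each distribution $a_\alpha\partial^\alpha G$ is an $L^1$ function, and its norm tends to zero by dominated convergence.

Fixing $R$ large, we obtain for all small $r$ that

$$(1-r^2\Delta_y)^s\,r^{-k}\Psi_r(x,\cdot)=\delta_x+e_x,\qquad\|e_x\|_{L^1(M)}\le\tfrac12 .$$

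The self-adjoint integral operator with kernel $\Psi_r$ commutes with isometries. It therefore commutes with $\Delta$, which is a Casimir operator. Take a joint orthonormal eigenbasis $\phi_j$, with eigenvalues $\tau_j$ for $\Psi_r$ and $-\lambda^{(j)}$ for $\Delta$. Then

$$(1+r^2\lambda^{(j)})^sr^{-k}\tau_j\,\phi_j(x)=\phi_j(x)+\int e_x\phi_j .$$

Evaluating at a maximum point of $|\phi_j|$ gives $\tau_j>0$. By Mercer's theorem, $\iint\Psi_r\,d\nu\,d\nu=\sum_j\tau_j(\int\phi_j\,d\nu)^2$. This is minimal exactly when every nonconstant $\phi_j$ has integral zero. ∎

### 5.2 Nonlocal stability of the identity

From now on $dx$ denotes normalized volume. Put $\eta(x,y)=-c_r\psi'(d(x,y)^2/r^2)\geq0$, with $c_r$ chosen so that $\int\eta(x,y)\,dy=1$. For an $L^2$ vector field $\xi$, define

$$Q_r(\xi)=\iint\eta(x,y)\operatorname{Hess}f[\xi(x),\xi(y)]\,dx\,dy.$$

**Lemma 9** (Smith [16]). *Every nonzero $H^1$ vector field $\xi$ that is $L^2$-orthogonal to the Killing fields satisfies $\|\nabla\xi\|^2>\kappa\|\xi\|^2$.*

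*Proof.* By Bochner's formula, $\|\nabla\xi\|^2-\kappa\|\xi\|^2$ is the quadratic form of $\Delta_{\rm Hodge}-2\kappa$. This operator preserves the splitting into gradient and divergence-free fields. On gradients it is at least $\lambda_1-2\kappa>0$. On divergence-free fields the form equals $2\|\operatorname{sym}\nabla\xi\|^2$, which vanishes only for Killing fields. ∎

**Lemma 10.** *For all small $r$, we have $Q_r(\xi)>0$ for every nonzero $\xi\in L^2$ orthogonal to the Killing fields.*

*Proof.* By irreducibility of the isotropy representation,

$$\int\eta(x,y)\,\log_xy\otimes\log_xy\,dy=\sigma^2I,$$

where $\sigma$ is comparable to $r$. Let $P$ denote parallel transport from $y$ to $x$, and set

$$\mathcal D_r(\xi)=\sigma^{-2}\iint\eta\,|\xi(x)-P\xi(y)|^2\,dx\,dy .$$

In (6), use $\theta/\sin\theta\ge1$ and $\theta\tan(\theta/2)\le(1+Cr^2)\theta^2/2$. This gives

$$\sigma^{-2}Q_r(\xi)\ge\mathcal D_r(\xi)-(1+Cr^2)\,\kappa\|\xi\|^2 .$$

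If the lemma fails, then along a sequence $r\to0$ there are fields $\xi_r$ of norm one, orthogonal to the Killing fields, with $\mathcal D_r(\xi_r)\le\kappa+o(1)$.

We obtain compactness as in Bourgain–Brezis–Mironescu [17]. In $\mathbb R^n$ we have $|P\zeta-\zeta|\le Cd(x,y)|\zeta|$. Also $\eta\ge cr^{-k}$ where $d\le r$. Hence

$$r^{-k-2}\iint_{d<r}|\xi_r(x)-\xi_r(y)|^2\,dx\,dy\le C.$$

Let $\hat\xi_r$ be the average of $\xi_r$ against the normalized kernel $(r-d(x,y))_+$. The $x$-gradient of this kernel has integral zero and size $O(r^{-k-1})$. So Cauchy–Schwarz gives $\|\hat\xi_r\|_{H^1}\le C$ and $\|\hat\xi_r-\xi_r\|\le Cr$. By Rellich's theorem, a subsequence of $\xi_r$ converges in $L^2$ to a vector field $\xi\in H^1$. It has norm one and is orthogonal to the Killing fields.

For a smooth field $\zeta$, Taylor's formula gives

$$2\sigma^{-2}\int\eta(x,y)\big(\zeta(x)-P\zeta(y)\big)\,dy=\nabla^*\nabla\zeta(x)+O(r).$$

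The linear term vanishes by the geodesic symmetry at $x$. Expanding $\mathcal D_r(\xi_r-\zeta)\ge0$ and passing to the limit, we find

$$\kappa\ge2\langle\nabla\xi,\nabla\zeta\rangle-\|\nabla\zeta\|^2.$$

Letting $\zeta\to\xi$ in $H^1$ gives $\|\nabla\xi\|^2\le\kappa$, contradicting Lemma 9. ∎

### 5.3 A stable finite configuration

Call a nonempty compact set $S\subset M^N$ a *strict local minimum set* of $F$ if $F$ is constant on $S$ and strictly larger on the rest of a neighbourhood of $S$.

**Proposition 11.** *Fix a small $r$. For large $N$ there is a non-consensus configuration $p\in M^N$ with the following properties. The weights $w_{ij}=\eta(p_i,p_j)$ define a connected graph, and the orbit of $p$ under the isometry group is a strict local minimum set of*

$$F_N(x)=N^{-2}\sum_{i,j}w_{ij}f(x_i,x_j).$$

*Proof.* Let $p$ minimize $\sum_{i,j}\Psi_r(x_i,x_j)$ over $M^N$. The first-order condition is $\sum_jw_{ij}\log_{p_i}p_j=0$ for all $i$. So $p$ is also a critical point of $F_N$, in which the weights are frozen.

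Normalized volume is a weak limit of empirical measures. By minimality and Lemma 8, the empirical measures of $p$ therefore converge to $dx$ as $N\to\infty$. In particular, for large $N$ the points are $r/3$-dense, and the graph is connected.

We claim that, for large $N$, the Hessian of $F_N$ at $p$ is positive definite on the orthogonal complement of the orbit. Suppose not. Then along a subsequence there are $\xi_i\in T_{p_i}M$ with

$$\frac1N\sum_i|\xi_i|^2=1,\qquad\sum_i\xi_i\cdot Z(p_i)=0\ \text{ for all Killing fields }Z,\qquad\operatorname{Hess}F_N[(\xi_i)_i]\le0.$$

After passing to a further subsequence, the vector measures $\frac1N\sum_i\xi_i\delta_{p_i}$ converge weakly to $\xi\,dx$. Here $\xi$ is an $L^2$ vector field with $\|\xi\|\le1$, orthogonal to the Killing fields.

Write

$$\operatorname{Hess}f[\xi,\zeta]=A_{xy}(\xi,\xi)+A_{yx}(\zeta,\zeta)+B_{xy}(\xi,\zeta).$$

The kernels $\eta A$ and $\eta B$ are continuous. By isotropy, $2\int\eta A_{xy}\,dy=aI$ for a constant $a$. By (6), $a>0$ for small $r$.

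The empirical averages $\frac2N\sum_j\eta(x,p_j)A_{xp_j}$ converge to $aI$ uniformly in $x$. The terms involving $B$ converge by weak convergence of product measures. Hence

$$0\ge\lim\operatorname{Hess}F_N[(\xi_i)_i]=a+\iint\eta\,B_{xy}(\xi(x),\xi(y))\,dx\,dy=a(1-\|\xi\|^2)+Q_r(\xi).$$

The right side is positive, by Lemma 10 if $\xi\ne0$ and because $a>0$ if $\xi=0$. This contradiction proves the claim.

The function $F_N$ is invariant under isometries and the orbit is a compact submanifold. So the claim implies the proposition. ∎

Join adjacent points $p_i,p_j$ by their minimizing geodesics. The Dirichlet energy of any path is at least the value of $f$ at its endpoints. The resulting map of the graph is therefore a nonconstant local minimizer of the weighted Dirichlet energy. **This disproves the harmonic-map conjecture of [9]**, for example on $\mathrm{Spin}(7)$.

### 5.4 Trapping an open set of measures

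**Lemma 12.** *Let $M$ be any closed manifold. Let $\tilde g$ be smooth with $\tilde g'(0)>0$, and put $\tilde K=\tilde g(d^2)$. Let $S$ be a strict local minimum set of*

$$F(z)=\frac1N\sum_{i<j}\tilde K(z_i,z_j)$$

*that contains no consensus configuration. Assume that, for $z\in S$, each pair $(z_i,z_j)$ either lies off $\mathrm{Cut}$ or has $d(z_i,z_j)^2\notin\operatorname{supp}\tilde g'$.*

*Then there are $\varepsilon>0$ and a nonempty open set $\mathcal O\subset\mathcal P(M)$ with the following property. If $\|g'-\tilde g'\|_\infty\le\varepsilon$, every solution of (1) that starts in $\mathcal O$ stays a fixed positive distance from all point masses.*

*Proof.* Let $z\in S$. The function $x\mapsto\sum_{j\ne i}\tilde K(x,z_j)$ has a local minimum at $z_i$. Adding the term $j=i$, we see that $\frac1N\sum_j\tilde K(\cdot,z_j)$ has Hessian at least $2\tilde g'(0)/N$ at $z_i$.

By continuity there are $\delta,c>0$ with the following property. If $\operatorname{dist}(z,S)\le\delta$ and $\nu=\frac1N\sum_j\nu_j$, where each $\nu_j$ is a probability measure on $\bar B_\delta(z_j)$, then

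$$\operatorname{Hess}(\tilde K*\nu)\ge c\quad\text{on each }\bar B_\delta(z_i).\tag{10}$$

Take $\delta$ much smaller than the diameter of every configuration in $S$. By Sard's theorem, choose a regular value $F_1$ of $F$ in this neighbourhood of $S$, with

$$F|_S<F_1<\min\{F(z):\operatorname{dist}(z,S)=\delta\}.$$

Fix $p\in S$ and a small $\varepsilon$. Every $\mu_0$ in a suitable neighbourhood $\mathcal O$ of $\frac1N\sum_i\delta_{p_i}$ can be written as

$$\mu_0=\frac{1-\varepsilon}N\sum_{i=1}^N\nu_i+\varepsilon\nu_0,$$

with probability measures $\nu_0,\dots,\nu_N$ and $\nu_i(B_\varepsilon(p_i))=1$ for $i\geq1$.

Represent a solution by the superposition principle, and split the measure on curves according to this decomposition of the starting points. This gives $N$ clusters of integral curves and a remainder of mass $\varepsilon$. Let $\nu(t)$ be the normalized law of the clusters at time $t$. Choose one curve $z_i(t)$ from each cluster. Initially $\operatorname{dist}(z,S)<\delta$ and $F(z)<F_1$.

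Consider the maximal time interval on which these two inequalities hold and every cluster stays within $\delta$ of its chosen curve. On this interval, each curve $\gamma$ of cluster $i$ satisfies

$$\dot\gamma=-\nabla(\tilde K*\nu(t))(\gamma)+O(\varepsilon).$$

By (10), $\frac d{dt}d(\gamma,z_i)\le-c\,d(\gamma,z_i)+C\varepsilon$. So every cluster has radius $O(\varepsilon)$, uniformly in time. It follows that

$$\dot z=-\nabla F(z)+O(\varepsilon).$$

For small $\varepsilon$, the radii cannot reach $\delta$. Also $F(z)$ strictly decreases near the regular level $F_1$, so it cannot reach that level, and $\operatorname{dist}(z,S)$ cannot reach $\delta$.

The interval is therefore $[0,\infty)$. At all times, two clusters of mass $(1-\varepsilon)/N$ are a fixed distance apart. ∎

Every nonempty open subset of $\mathcal P(M)$ contains bounded densities. The set $\mathcal O$ also contains the empirical measures of an open set of configurations. Hence (b) and (c) both fail whenever Lemma 12 applies with an admissible $g$.

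### 5.5 End of the proof of Theorem 2

Suppose that (a) fails.

**Case 1: $M$ is not simply connected** (compare [6]). Let $L$ be the least length of a noncontractible loop. Let $S\subset M^3$ be the compact set of triples that divide such a shortest loop into three equal arcs.

A shortest noncontractible loop is a closed geodesic. Each of its arcs of length $L/2$ is minimizing, since a shortcut would produce a shorter noncontractible loop. So all pairs in configurations of $S$ lie off $\mathrm{Cut}$.

Near $S$, geodesic triangles are noncontractible and therefore have perimeter at least $L$. Thus $\sum_{i<j}d(z_i,z_j)^2\ge L^2/3$ near $S$, with equality only on $S$.

Apply Lemma 12 with $\tilde g(s)=g(s)=s/2$. It shows that (b), (c) and (d) all fail.

**Case 2: $M=M_1\times M_2$ is simply connected, and $M_1$ is irreducible with $\lambda_1>2\kappa$.** The factor $M_2$ may be a point. Apply Proposition 11 to $M_1$, with $rR<\operatorname{inj}(M)$.

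Let $S$ be the product of the resulting orbit with the diagonal of $M_2^N$. Squared distances add over the factors and the graph is connected. So $S$ is a strict local minimum set of $\sum_{i<j}w_{ij}d(z_i,z_j)^2$, and this function is smooth near $S$. A small sublevel neighbourhood of $S$ is forward invariant under its gradient flow. Hence (d) fails.

The weight $w_{ij}$ is a nonincreasing function of $d(p_i,p_j)^2$, because $\psi$ is convex. It is positive at distance $0$ and zero at distances at least $rR$. Only finitely many distances occur. We can therefore choose a smooth $\tilde g$ whose derivative:

* is nonnegative and nonincreasing;
* equals the constant $w_{ij}$ near $d(p_i,p_j)^2$, for all $i,j$, including $i=j$;
* is supported in $[0,\operatorname{inj}(M)^2)$.

Near $S$, the sums $\sum_{i<j}\tilde g(d(z_i,z_j)^2)$ and $\sum_{i<j}w_{ij}d(z_i,z_j)^2$ differ by a constant. So Lemma 12 applies and provides $\varepsilon>0$.

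Let $g'$ be $\varepsilon/2$ plus a Bernstein polynomial of $\tilde g'$ of sufficiently high degree on $[0,\operatorname{diam}(M)^2]$. Bernstein approximation preserves nonnegativity and monotonicity. Hence $g$ is admissible and $\|g'-\tilde g'\|_\infty\le\varepsilon$. Thus (b) and (c) fail. ∎

## References

1. R. C. Fetecau, H. Park, F. S. Patacchini, *Well-posedness and asymptotic behaviour of an aggregation model with intrinsic interactions on sphere and other manifolds*, arXiv:2004.06951.
2. R. C. Fetecau, F. S. Patacchini, *Well-posedness of an interaction model on Riemannian manifolds*, arXiv:2109.03959.
3. R. C. Fetecau, H. Park, *Long-time behaviour of interaction models on Riemannian manifolds with bounded curvature*, arXiv:2210.10153.
4. J. Sánchez García, *Minimizing movement scheme for intrinsic aggregation on compact Riemannian manifolds*, arXiv:2208.02422.
5. R. Tron, B. Afsari, R. Vidal, *Riemannian consensus for manifolds with bounded curvature*, IEEE Trans. Automat. Control 58 (2013).
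6. J. Markdahl, *A geometric obstruction to almost global synchronization on Riemannian manifolds*, arXiv:1808.00862.
7. J. Markdahl, J. Thunberg, J. Gonçalves, *Almost global consensus on the n-sphere*, IEEE Trans. Automat. Control 63 (2018).
8. C. Criscitiello, Q. Rebjock, A. D. McRae, N. Boumal, *Synchronization on circles and spheres with nonlinear interactions*, preprint (2024).
9. T. Kajigaya, *Nonexistence of stable discrete maps into some homogeneous spaces of nonnegative curvature*, arXiv:2306.14098.
10. S. Chen, Z. Lin, Y. Polyanskiy, P. Rigollet, *Quantitative clustering in mean-field transformer models*, arXiv:2504.14697.
11. M. Hauray, *Mean field limit for the one dimensional Vlasov–Poisson equation*, Séminaire Laurent Schwartz (2012–2013).
12. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.
13. R. Crittenden, *Minimum and conjugate points in symmetric spaces*, Canad. J. Math. 14 (1962).
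14. S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
15. R. Howard, S. W. Wei, *Nonexistence of stable harmonic maps to and from certain homogeneous spaces and submanifolds of Euclidean space*, Trans. Amer. Math. Soc. 294 (1986); Y. Ohnita, *Stability of harmonic maps and standard minimal immersions*, Tôhoku Math. J. 38 (1986).
16. R. T. Smith, *The second variation formula for harmonic mappings*, Proc. Amer. Math. Soc. 47 (1975).
17. J. Bourgain, H. Brezis, P. Mironescu, *Another look at Sobolev spaces*, in *Optimal Control and Partial Differential Equations*, IOS Press, 2001.
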